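\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage[a4paper,left=3.5cm,right=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newcommand{\recalledname}{}
\newtheorem*{recalledinner}{\recalledname}
\newenvironment{recalled}[1]{\renewcommand{\recalledname}{#1}\begin{recalledinner}}{\end{recalledinner}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remarks}{Remarks}
\newtheorem{step}{Step}[theorem]
\renewcommand{\thestep}{\arabic{step}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
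\newcommand{\Mc}{\widetilde{\mathfrak{M}}_c}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}

\title{Soluble radicals and chain conditions on centralisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two results on soluble radicals are proved.
\begin{enumerate*}
\item There is a hereditarily $\Mc$-group whose radical is neither soluble nor definable (Corollary~\ref{c:radical}). In each of its definable sections, non-trivial elements even have abelian centralisers.
\item The radical of a torsion-free Lie ring definable in a simple theory is soluble and definable (Theorem~\ref{t:Lie}).
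\end{enumerate*}
\end{abstract}

\section{Introduction}

Chain conditions on centralisers give good control of the Fitting subgroup. Derakhshan and Wagner \cite{DW} proved it nilpotent under the minimal condition on centralisers. Hempel \cite{Hem} proved it nilpotent and definable in hereditarily $\Mc$-groups, a class which contains all groups definable in simple theories.

Less is known about the soluble radical. It is soluble and definable in superstable groups by Baudisch \cite{Bau}, and soluble in pseudofinite $\Mc$-groups by Hempel and Karhum\"aki \cite{HK}. Milliet \cite{Mil} found an NIP group where it is neither. But there the Fitting subgroup is already non-nilpotent, so that group lies outside Hempel's class. Recently Invitti \cite{Inv} extended Hempel's theorem to Lie rings, and proved that the radical of a Lie ring in a finite-dimensional theory is soluble and definable. He records the hereditarily $\Mc$ case as open, both for groups and for Lie rings \cite[\S~1]{Inv}.

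We settle the problem for groups, and part of the problem for Lie rings.
\begin{enumerate}
\item For groups the answer is negative. The counterexample, in \S~\ref{S:group}, is a version of infinite length of Romanovskii's divisible rigid groups \cite{Rom, MR}. The work lies in showing that it has very few definable subgroups.
\item For Lie rings the answer is positive in simple theories, provided there is no additive torsion. This is \S~\ref{S:Lie}, which is independent of \S~\ref{S:group}. No rank or dimension is assumed.
\end{enumerate}

\subsection{Statements (collected for reference)}

The vocabulary is explained in \S~\ref{s:terminology}.

\begin{recalled}{Theorem~\ref{t:group} (\S~\ref{s:construction})}
There is a countable, torsion-free group $G$ which is the union of a chain of definable normal subgroups $1=I_0<I_1<\cdots$, such that:
\begin{enumerate}[label=(\alph*)]
\item $I_k$ is soluble of derived length $k$, and $I_k=\{[u,g]:u\in I_k\}$ whenever $g\notin I_k$;
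\item every non-trivial element of $G$ has an abelian centraliser;
\item every definable section of $G$ is isomorphic to a subgroup of $G$.
\end{enumerate}
\end{recalled}

\begin{recalled}{Corollary~\ref{c:radical} (\S~\ref{s:corollary})}
Let $\hat G$ be an elementary extension of this group. Then $\hat G$ is hereditarily $\Mc$, and $R(\hat G)$ is not soluble. If $\hat G$ is $\aleph_1$-saturated, then $R(\hat G)$ is not definable.
\end{recalled}

\begin{recalled}{Theorem~\ref{t:Lie} (\S~\ref{S:Lie})}
Let $\fg$ be a Lie ring definable in a simple theory. Suppose that $(\fg;+)$ is torsion-free. Then $R(\fg)$ is soluble and definable.
\end{recalled}

\subsection{Terminology and notation}\label{s:terminology}

\begin{itemize}
\item Definability allows parameters and imaginary sorts. In \S~\ref{S:group} the language is that of groups.
\item In a group, $[u,g]=ugu^{-1}g^{-1}$. A \emph{definable section} of $G$ is a quotient $H/N$, where $N\trianglelefteq H\leq G$ are definable.
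\item A group is $\Mc$ if there are $n,d\in\N$ such that it has no descending chain of $n$ centralisers, each of index at least $d$ in the preceding one. It is \emph{hereditarily $\Mc$} if all its definable sections are $\Mc$.
\item The \emph{radical} $R(G)$ is the subgroup generated by all soluble normal subgroups. For a Lie ring, $R(\fg)$ is the sum of all soluble ideals, and the \emph{Fitting ideal} $F(\fg)$ is the sum of all nilpotent ideals.
\item $\cC$ is the class of groups in which every finitely generated subgroup has a finite normal series with torsion-free abelian factors. It is closed under subgroups, finite direct products and directed unions. Its members are torsion-free and amenable.
\item For $P\in\cC$, the group ring $\Q P$ is a left and right Ore domain (apply \cite[Proposition~2.5]{COT} to finitely generated subgroups). We write $D(P)$ for its skew field of fractions. An embedding $P_1\hookrightarrow P_2$ extends uniquely to $D(P_1)\hookrightarrow D(P_2)$.
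\item In \S~\ref{S:group} a non-principal ultrafilter on $\N$ is fixed, and $X^*\supseteq X$ is the ultrapower of $X$. We let $\nu\in\Z^*$ be the class of the sequence $(n)_{n\in\N}$.
\end{itemize}

\section{Skew fields, and a non-soluble radical}\label{S:group}

The group $G$ will be an infinite tower, each layer of which is the skew field $D(P)$ of the group $P$ lying above it. A subgroup of a layer can be shown undefinable by moving it with an automorphism of $G^*$. The difficulty is to extend such an automorphism through the layers underneath. For this we need invertibility of a matrix over $D(P)$ to be decided by finitely many relations in $P$.

\subsection{Matrices over group rings}

The next proposition is a finitary form of L\"uck approximation, and we claim no novelty for it. The estimate is that of \cite{Luc}, applied to F\o lner sets as in \cite{DM}; see \cite[Theorem~7.1]{JL} for a far more general theorem. We give the short proof in the form we need.

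\begin{proposition}\label{p:approx}
Let $\Phi$ be a free group of finite rank and $A\in M_d(\Z\Phi)$. There is a finite set $W\subseteq\Phi$ with the following property. For a morphism $\varphi\colon\Phi\to P$ with $P\in\cC$, whether $\varphi(A)$ is invertible over $D(P)$ depends only on $W\cap\ker\varphi$.
\end{proposition}

\begin{proof}
Let $A^\dagger$ be obtained from $A$ by transposing it and inverting group elements, and let $\Delta=AA^\dagger$. Let $c\geq2$ bound the sum of the absolute values of all coefficients in all entries of $\Delta$. Choose $0<\varepsilon<1$, then $m\in\N$, such that:
\[
\frac{d\log c}{\log(1/\varepsilon)}\leq\frac14
\qquad\text{and}\qquad
d\,(1-\varepsilon/c)^m\leq\frac14 .
\]
Write the sum of the diagonal entries of $(1-\Delta/c)^m$ as $\sum_{w\in W}a_ww\in\Q\Phi$, with $W$ finite. Put $\tau(\varphi)=\sum_{w\in W\cap\ker\varphi}a_w$. We show that $\tau(\varphi)\geq1$ if $\varphi(A)$ is singular, and $\tau(\varphi)\leq\frac12$ otherwise.

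We may suppose $\varphi$ onto. Choose non-empty finite sets $X_n\subseteq P$ with $|X_ng\setminus X_n|=o(|X_n|)$ for every $g\in P$. Let matrices act on the right on $(\R P)^d$, equipped with its standard inner product. Let $T_n$ be the compression of $\varphi(\Delta)$ to $(\R X_n)^d$. It is the Gram matrix of the vectors $e\varphi(A)$, where $e$ ranges over the standard basis of $(\R X_n)^d$. So $T_n$ is a symmetric integer matrix with eigenvalues in $[0,c]$. The diagonal entries of $(1-T_n/c)^m$ lie in $[0,1]$, and all but $o(|X_n|)$ of them agree with those of the operator $(1-\varphi(\Delta)/c)^m$. Hence:
\[
\tau(\varphi)=\lim_n\frac{\tr\big((1-T_n/c)^m\big)}{|X_n|}.
\]

Suppose $\varphi(A)$ is singular. Clearing denominators gives a non-zero row $u\in(\Q P)^d$ with $u\varphi(A)=0$. Since $\Q P$ is a domain, the rows $xu$ for $x\in X_n$ are linearly independent. All but $o(|X_n|)$ of them are supported in $X_n$, and these lie in $\ker T_n$. Thus $\tau(\varphi)\geq1$.

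Suppose $\varphi(A)$ is invertible. Then the vectors $e\varphi(A)$ are independent, so $\det T_n$ is a positive integer. If $s$ eigenvalues of $T_n$ are at most $\varepsilon$, then $1\leq\varepsilon^sc^{d|X_n|}$, whence $s\leq|X_n|/4$. The other eigenvalues together contribute at most $|X_n|/4$ to the trace. Thus $\tau(\varphi)\leq\frac12$.
\end{proof}

\begin{fact}[{\cite[\S\S~7.1--7.2]{Coh}}]\label{f:Cohn}
Let $\iota\colon\Lambda\to E$ be a ring morphism whose image generates the skew field $E$.
\begin{itemize}
\item Every element of $E$ has the form $\iota(b)\iota(A)^{-1}\iota(c)$ for a row $b$, a square matrix $A$ and a column $c$ over $\Lambda$.
\item If $\iota'\colon\Lambda\to E'$ is another such morphism, and $\iota$ and $\iota'$ make the same square matrices invertible, then there is an isomorphism $\sigma\colon E\to E'$ with $\sigma\iota=\iota'$.
\end{itemize}
\end{fact}

\begin{notation}
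For $P\in\cC$, let $E(P)$ be the skew subfield of $D(P)^*$ generated by $P^*$. It contains $D(P)$.
\end{notation}

\begin{proposition}\label{p:E}
Let $P\in\cC$. Then every automorphism of $P^*$ extends to an automorphism of $E(P)$. Moreover $\nu\notin E(P)$.
\end{proposition}

\begin{proof}
Let $\iota\colon\Z[P^*]\to E(P)$ be the natural morphism, and $\alpha$ be an automorphism of $P^*$. A square matrix over $\Z[P^*]$ can be written $\varphi(A)$, where $A$ is a matrix over $\Z\Phi$ for some free group $\Phi$ of finite rank, and $\varphi\colon\Phi\to P^*$. Represent $\varphi$ and $\alpha\varphi$ by sequences of morphisms $\varphi_n,\psi_n\colon\Phi\to P$. Let $W$ be given by Proposition~\ref{p:approx}. Since $\ker\varphi=\ker\alpha\varphi$, one has $W\cap\ker\varphi_n=W\cap\ker\psi_n$ for almost all $n$. By \L o\'s's theorem, $\iota\varphi(A)$ is invertible if and only if $\iota\alpha\varphi(A)$ is. (Invertibility over $E(P)$ and over $D(P)^*$ are equivalent.) Fact~\ref{f:Cohn}, applied to $\iota$ and $\iota\alpha$, gives the extension.

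Now suppose $\nu\in E(P)$. By Fact~\ref{f:Cohn} there are $b,A,c$ over some $\Z\Phi$, morphisms $\varphi_n\colon\Phi\to P$, and an infinite set $J\subseteq\N$ such that:
\[
\varphi_n(b)\,\varphi_n(A)^{-1}\,\varphi_n(c)=n\qquad\text{for all }n\in J.
\]
Let $\Phi',b',A',c'$ be a second copy of $\Phi,b,A,c$. Over the group ring of the free product $\Phi*\Phi'$, form:
\[
B=\begin{pmatrix}A&0&c\\0&A'&c'\\b&-b'&0\end{pmatrix}.
\]
For $m,n\in J$ let $\varphi_{m,n}\colon\Phi*\Phi'\to P\times P$ send $\Phi$ into the first factor by $\varphi_m$, and $\Phi'$ into the second by $\varphi_n$. The Schur complement of the two invertible diagonal blocks of $\varphi_{m,n}(B)$ is $n-m$. So $\varphi_{m,n}(B)$ is invertible over $D(P\times P)$ exactly when $m\neq n$.

Let $W$ be given by Proposition~\ref{p:approx} for $B$. For $w\in W$ let $w_1,w_2$ be its projections to the two free factors, so that $\varphi_{m,n}(w)=(\varphi_m(w_1),\varphi_n(w_2))$. As $J$ is infinite, there are $m\neq n$ in $J$ such that $\varphi_m$ and $\varphi_n$ kill the same elements $w_2$. Then $\varphi_{m,m}$ and $\varphi_{m,n}$ kill the same elements of $W$. But only the latter makes $B$ invertible, a contradiction.
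\end{proof}

\subsection{The construction}\label{s:construction}

\begin{theorem}\label{t:group}
There is a countable, torsion-free group $G$ which is the union of a chain of definable normal subgroups $1=I_0<I_1<\cdots$, such that:
\begin{enumerate}[label=(\alph*)]
\item $I_k$ is soluble of derived length $k$, and $I_k=\{[u,g]:u\in I_k\}$ whenever $g\notin I_k$;
\item every non-trivial element of $G$ has an abelian centraliser;
\item every definable section of $G$ is isomorphic to a subgroup of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $P\in\cC$ let $\Aff(P)=D(P)\rtimes P$, where $P$ acts on the additive group by left multiplication. This group is again in $\cC$. The construction is functorial for embeddings and commutes with directed unions.

Put $P_0=1$ and $P_{n+1}=\Aff(P_n)$. Define embeddings $e_n\colon P_n\to P_{n+1}$ by starting from the trivial one and letting $e_{n+1}=\Aff(e_n)$. Let $G$ be the direct limit. It is countable, lies in $\cC$, and satisfies:
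\[
G=\varinjlim P_{n+1}=\varinjlim\Aff(P_n)\simeq\Aff(G).
\]
The resulting projection $\pi\colon G\to G$ maps $P_{n+1}$ onto $P_n$. Hence $G$ is the union of the normal subgroups $I_k=\ker\pi^k$.

\begin{notation}\leavevmode
\begin{itemize}
\item Iterating the isomorphism, write $G=G_0$ and $G_k=V_k\rtimes G_{k+1}$, with $V_k=D(G_{k+1})$. Then $I_k=V_0\cdots V_{k-1}$, $G=I_k\rtimes G_k$, and $I_{k+1}/I_k\simeq V_k$.
\item An element of $I_{k+1}\setminus I_k$ has \emph{level} $k$.
\end{itemize}
\end{notation}

\begin{step}[commutators]\leavevmode
\begin{enumerate}
\item[(i)] If $g\notin I_{k+1}$, then $u\mapsto[u,g]$ induces an automorphism of $I_{k+1}/I_k$.
\item[(ii)] Property (a) holds.
\item[(iii)] Property (b) holds, and each $I_k$ is definable.
\end{enumerate}
\end{step}

\begin{proof}\leavevmode
\begin{enumerate}
\item[(i)] Let $\bar g\neq1$ be the image of $g$ in $G_{k+1}$. The map is left multiplication by $1-\bar g$ in the skew field $V_k$.
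\item[(ii)] Let $g\notin I_k$ and $j<k$. By (i) and the identity $ugu^{-1}=[u,g]g$, every element of $I_{j+1}g$ is conjugate under $I_{j+1}$ to an element of $I_jg$. Descending from $j=k-1$ to $j=0$, every element of $I_kg$ is conjugate to $g$ under $I_k$. This says $I_k=\{[u,g]:u\in I_k\}$. Taking $g$ of level $k$ gives $I_{k+1}'=I_k$, and the derived length follows.
\item[(iii)] By (i), elements of different levels do not commute. So if $g$ has level $k$, then $C_G(g)$ lies in $I_{k+1}$ and meets $I_k$ trivially. It therefore embeds into the abelian group $V_k$. Also by (i), $I_{k+1}=\{x:[g,x]\in I_k\}$, which gives definability by induction.\qedhere
\end{enumerate}
\end{proof}

Taking ultrapowers, $G_j^*=V_j^*\rtimes G_{j+1}^*$. Let $E_j=E(G_{j+1})$. Then $V_j\subseteq E_j\subseteq V_j^*$, and we regard $V_j^*$ as a left vector space over $E_j$.

\begin{step}[automorphisms]\leavevmode
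\begin{enumerate}
\item[(iv)] An automorphism of $G_{j+1}^*$ fixing $G_{j+1}$ pointwise extends to an automorphism of $G_j^*$ which fixes $G_j$ pointwise and preserves $V_j^*$.
\item[(v)] Let $v,v'\in V_k^*\setminus E_k$. Some automorphism of $G^*$ fixes $G$ pointwise, preserves $V_0^*,\dots,V_k^*$, and takes $v$ to $v'$.
\end{enumerate}
\end{step}

\begin{proof}\leavevmode
\begin{enumerate}
\item[(iv)] Let $\alpha$ be the given automorphism. By Proposition~\ref{p:E} it extends to an automorphism $\sigma$ of $E_j$. The latter fixes $G_{j+1}$ pointwise, hence also the skew field $V_j$ it generates. Choose an $E_j$-basis of $V_j^*$ containing $1$, and apply $\sigma$ to coordinates. This defines an additive bijection $\beta$ of $V_j^*$ fixing $V_j$ pointwise. It satisfies $\beta(gv)=\alpha(g)\beta(v)$ for $g\in G_{j+1}^*$. So $(v,g)\mapsto(\beta(v),\alpha(g))$ is as required.
\item[(v)] Both pairs $(1,v)$ and $(1,v')$ are linearly independent over $E_k$. So an $E_k$-linear automorphism of $V_k^*$ fixes $1$ and takes $v$ to $v'$. It fixes $V_k\subseteq E_k$ pointwise and commutes with the action of $G_{k+1}^*$. Extend it to $G_k^*$ by the identity on $G_{k+1}^*$. Then apply (iv) for $j=k-1,\dots,0$.\qedhere
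\end{enumerate}
\end{proof}

For $H\leq G$, let $H_k=V_k\cap HI_k$. This is the image of $H\cap I_{k+1}$ in $V_k$.

\begin{step}[definable subgroups, then sections]\leavevmode
\begin{enumerate}
\item[(vi)] If $H\leq G$ is definable and contains an element of level $k$, then $H_k=V_k$.
\item[(vii)] If $N\trianglelefteq H$ are definable and $N\neq H$, then $N=H\cap I_k$ for some $k$.
\end{enumerate}
\end{step}

\begin{proof}\leavevmode
\begin{enumerate}
\item[(vi)] Let $0\neq u\in H_k$. Then $\Z u\leq H_k$, so $\nu u\in H_k^*$. Now $u$ is invertible in $E_k$, while $\nu\notin E_k$ by Proposition~\ref{p:E}. Hence $\nu u\notin E_k$.

The automorphisms in (v) fix the parameters defining $H$. They therefore preserve $H^*$, and also $H_k^*=V_k^*\cap H^*I_k^*$. It follows that $H_k^*$ contains all of $V_k^*\setminus E_k$. The complement of a proper subgroup generates the whole group, so $H_k^*=V_k^*$. By \L o\'s's theorem, $H_k=V_k$.
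\item[(vii)] Take $h\in H\setminus N$ of least level, say $k$. Then $H\cap I_k\leq N$. If $N$ had an element of level $k$, then (vi) would give $h\in N(H\cap I_k)=N$, which is false. If $N$ had an element $g$ of level greater than $k$, then $[h,g]\in N$ would have level $k$ by (i). So $N\leq I_k$.\qedhere
\end{enumerate}
\end{proof}

By (vii), a non-trivial definable section embeds into some $G/I_k\simeq G_k\leq G$. This is (c).
\end{proof}

\subsection{The radical}\label{s:corollary}

\begin{corollary}\label{c:radical}
Let $\hat G$ be an elementary extension of the group of Theorem~\ref{t:group}. Then $\hat G$ is hereditarily $\Mc$, and $R(\hat G)$ is not soluble. If $\hat G$ is $\aleph_1$-saturated, then $R(\hat G)$ is not definable.
\end{corollary}

\begin{proof}
Fix two formulas. Consider the sentence saying that, for all parameters for which they define subgroups $N\trianglelefteq H$, every non-trivial element of $H/N$ has an abelian centraliser. By (b) and (c) it holds in $G$, hence in $\hat G$. In a group with this property, the centraliser of a subset is the whole group, a maximal abelian subgroup, or trivial. So in every definable section of $\hat G$, strict chains of centralisers have at most three terms.

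Let $\hat I_k$ be the interpretation of $I_k$ in $\hat G$. Property (a) is first-order for each $k$. Thus $\hat I_k$ is normal of derived length $k$, and a normal subgroup not contained in $\hat I_k$ must contain it. Therefore:
\[
R(\hat G)=\bigcup_{k\in\N}\hat I_k,
\]
which is not soluble. In an $\aleph_1$-saturated structure, the union of a strictly increasing sequence of definable sets is never definable.
\end{proof}

\begin{remarks}\leavevmode
\begin{itemize}
\item Definability is essential in (c). The group $G$ contains $\Z\wr\Z$, whose quotients have arbitrarily long chains of centralisers.
\item If $g$ has level $k$, then $\{[u,g]:u\in G\}$ lies between $I_k$ and $I_{k+1}$. So $G$ has the strict order property, and the example has no bearing on groups in stable or simple theories. By contrast, divisible rigid groups of finite length are $\omega$-stable \cite{MR}.
\end{itemize}
\end{remarks}

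\section{Lie rings in simple theories}\label{S:Lie}

For torsion-free Lie rings we show that an infinite Fitting series must produce the strict order property. Two results are borrowed.

\begin{fact}[{special case of \cite[Theorem~C]{Inv}}]\label{f:Fitting}
If a Lie ring $\fg$ is definable in a simple theory, then $F(\fg)$ is nilpotent and definable.
\end{fact}

\begin{fact}[\cite{Lic}]\label{f:growth}
The universal enveloping algebra of a finitely generated soluble Lie algebra over a field has subexponential growth.
\end{fact}

\begin{theorem}\label{t:Lie}
Let $\fg$ be a Lie ring definable in a simple theory. Suppose that $(\fg;+)$ is torsion-free. Then $R(\fg)$ is soluble and definable.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:Lie}}

\begin{proof}
Let $F_0=0$ and $F_{j+1}/F_j=F(\fg/F_j)$. By Fact~\ref{f:Fitting}, these are definable, soluble ideals.

\begin{step}[reductions]\leavevmode
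\begin{enumerate}
\item[(i)] We may suppose that the structure is sufficiently saturated, and that $F_j<F_{j+1}$ for all $j$.
\item[(ii)] Each $\fg/F_j$ is torsion-free.
\end{enumerate}
\end{step}

\begin{proof}\leavevmode
\begin{enumerate}
\item[(i)] Let $\hat\fg$ be a sufficiently saturated ultrapower of $\fg$. Ultrapowers of soluble ideals are soluble ideals, so $R(\fg)\subseteq R(\hat\fg)$. Suppose $R(\hat\fg)$ is soluble of length $\ell$ and defined by $\theta(x,a)$. Then $R(\fg)=\fg\cap R(\hat\fg)$. Moreover $R(\hat\fg)$ is the union of those sets $\theta(\hat\fg,b)$ which are ideals of derived length at most $\ell$. This definition has no new parameters, so it also defines $R(\fg)$ in $\fg$. We may thus replace $\fg$ by $\hat\fg$.

If $F_{j+1}=F_j$, then $\fg/F_j$ has no non-zero abelian ideal. So $R(\fg)=F_j$ and the theorem holds.
\item[(ii)] In a torsion-free Lie ring, the elements having a non-zero integer multiple in a given nilpotent ideal form, together with $0$, a nilpotent ideal. Apply this to the Fitting ideal and use induction.\qedhere
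\end{enumerate}
\end{proof}

We now look for a contradiction. Below, `$2$-generated' means generated by at most two elements.

\begin{definition}
A \emph{ladder of length $d$} in a Lie ring is a sequence $\fs_0,\dots,\fs_d$ of non-zero, $2$-generated subrings with $\fs_{i+1}\subseteq\fs_i'$ for all $i<d$.
\end{definition}

Ladders lift along surjective morphisms. Indeed, lift the generators of $\fs_0$, then lift those of $\fs_1$ inside the derived subring of the result, and so on.

\begin{step}[ladders are short]\leavevmode
\begin{enumerate}
\item[(iii)] There is a common bound on the lengths of all ladders contained in soluble ideals of $\fg$.
\end{enumerate}
\end{step}

\begin{proof}
For any additive subgroup $B\leq\fg$, the set $\{s:[s,\fg]\subseteq B\}$ is a subring, by the Jacobi identity. So if $x,y$ generate $\fs$, then:
\[
[\fs,\fg]=[x,\fg]+[y,\fg].
\]
Hence a ladder gives a descending chain of uniformly definable subgroups $B_i=[\fs_i,\fg]$.

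Suppose the ladder lies in a soluble ideal, and let $J_i$ be the ideal generated by $\fs_i$. For $i+2\leq d$ one has $\fs_{i+1}\subseteq B_i$ and $B_{i+2}\subseteq J_{i+2}\subseteq J_{i+1}'$. So $B_i=B_{i+2}$ would imply $J_{i+1}=J_{i+1}'$, although $J_{i+1}$ is soluble and non-zero. Therefore $B_0>B_2>B_4>\cdots$. A simple theory does not have the strict order property, which bounds $d$.
\end{proof}

\begin{notation}
Let $0=Z_0<\dots<Z_c=F_1$ be the upper central series of $F_1$. Let $V=\bigoplus_{i<c}Z_{i+1}/Z_i$.
\end{notation}

The $Z_i$ are definable ideals of $\fg$, and $V$ is a torsion-free $\fg/F_1$-module. The next step stands in for Lie's theorem. Its computation is of a classical kind; compare \cite{Har}.

\begin{step}[nilpotent elements]\leavevmode
\begin{enumerate}
\item[(iv)] Let $a,x\in\End(V)$ and $b=xa-ax$. If $a$ is nilpotent and commutes with $b$, then $b$ is nilpotent.
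\item[(v)] No element of $F_2\setminus F_1$ acts nilpotently on $V$.
\end{enumerate}
\end{step}

\begin{proof}\leavevmode
\begin{enumerate}
\item[(iv)] Suppose $a^rb^s=0$ with $r\geq1$ and $s\geq0$. Bracketing with $x$ gives:
\[
ra^{r-1}b^{s+1}+a^r[x,b^s]=0.
\]
Multiply on the left by $b^s$. The second term vanishes, and torsion-freeness yields $a^{r-1}b^{2s+1}=0$. Start with $s=0$ and repeat until $r=0$.
\item[(v)] Let $\fn=F_2/F_1$, a nilpotent Lie ring. Suppose that a non-zero $a\in\fn$ acts nilpotently. Choose it as low as possible in the upper central series of $\fn$. If $a$ is not central, then nilpotence of $\ad_a$ provides $x\in\fn$ with $[x,a]\neq0$ and $[[x,a],a]=0$. By (iv), $[x,a]$ acts nilpotently, against the choice of $a$. So $a\in Z(\fn)$.

The elements of the abelian ideal $Z(\fn)$ which act nilpotently thus form a non-zero subgroup. By (iv) it is an ideal of $\fg/F_1$. Let $\fa$ be its preimage in $\fg$, and let $\fz$ be the preimage of $Z(\fn)$, which is definable. For $y\in\fa$, the subring $F_1+\Z y$ is an ideal of $\fz$. It is nilpotent, because $F_1$ acts trivially on $V$ and $y$ acts nilpotently. Hence $\fa\subseteq F(\fz)$, and $\fa$ is nilpotent by Fact~\ref{f:Fitting}. But $\fa$ is an ideal of $\fg$ properly containing $F_1$, a contradiction.\qedhere
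\end{enumerate}
\end{proof}

\begin{step}[non-split lifts]\leavevmode
\begin{enumerate}
\item[(vi)] Let $\fh$ be any soluble Lie ring, and $M\neq0$ a torsion-free abelian ideal. Let $\fs\subseteq\fh/M$ be a $2$-generated subring. Suppose some $w\in\fs$ acts nilpotently on $\fs$ and injectively on $M$. Then $\fs$ is the image of a $2$-generated subring of $\fh$ which meets $M$ non-trivially.
\end{enumerate}
\end{step}

\begin{proof}
Suppose not. Lifting generators arbitrarily, we may identify $\fs$ with a subring $\langle x,y\rangle$ of $\fh$ meeting $M$ trivially. For any $m_1,m_2\in M$, the subring $\langle x+m_1,y+m_2\rangle$ also meets $M$ trivially. It is therefore the graph of a derivation $\delta\colon\fs\to M$ with $\delta(x)=m_1$ and $\delta(y)=m_2$.

Write $w$ as a Lie polynomial in $x,y$ and apply the Leibniz rule. This gives operators $\alpha,\beta$ on $M$, associative polynomials in the actions of $x$ and $y$, such that for all $m_1,m_2$:
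\[
\delta(w)=\alpha m_1+\beta m_2.
\]
If $\delta(w)=0$, then $\delta([w,s])=w\cdot\delta(s)$ for all $s\in\fs$. For large $n$ we get $w^n\cdot\delta(s)=\delta(\ad_w^ns)=0$, so $\delta=0$. Hence the map $(m_1,m_2)\mapsto\alpha m_1+\beta m_2$ is injective.

By induction, the $2^n$ products of length $n$ in $\alpha,\beta$ are injective and their images are in direct sum. They are therefore linearly independent on $M\otimes\Q\neq0$. So the enveloping algebra of $\fs\otimes\Q$ has exponential growth, against Fact~\ref{f:growth}.
\end{proof}

\begin{step}[ladders are long]\leavevmode
\begin{enumerate}
\item[(vii)] Let $h\geq2$. Suppose $F_h/F_1$ has a ladder of length $d$ whose last term lies in $F_2/F_1$. Then $F_h$ has a ladder of length $d+1$ whose last term lies in $F_1$.
\item[(viii)] Each $F_h$ with $h\geq1$ has a ladder of length $h-1$.
\end{enumerate}
\end{step}

\begin{proof}\leavevmode
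\begin{enumerate}
\item[(vii)] Let $w\neq0$ belong to the last term. By (v) there is a largest $i$ such that $w$ is not nilpotent on $Z_{i+1}/Z_i$. Lift the ladder to $\fs_0,\dots,\fs_d$ in $F_h/Z_{i+1}$, and lift $w$ to an element of $\fs_d$, still called $w$. Since $F_2/F_1$ is a nilpotent ideal, $w$ acts nilpotently on $\fg/F_1$. By the choice of $i$, it also does on $\fg/Z_{i+1}$.

Let $T/Z_i$ consist of the elements of $Z_{i+1}/Z_i$ killed by some power of $w$. For $x\in\fg$ one has, as operators on $Z_{i+1}/Z_i$:
\[
w^nx=\sum_{r=0}^n\binom nr(\ad_w^rx)\,w^{n-r}.
\]
So $T$ is an ideal of $\fg$. By saturation, $T\neq Z_{i+1}$. Thus $M=Z_{i+1}/T$ is a non-zero, torsion-free, abelian ideal of $\fg/T$ on which $w$ acts injectively.

We lift $\fs_0,\dots,\fs_d$ to a ladder $\ft_0,\dots,\ft_d$ in $F_h/T$, with $\ft_r\cap M\neq0$ for every $r$. For $\ft_0$, apply (vi) to $F_h/T$. Suppose $\ft_r$ has been found. Since $w\in\fs_r$, we have:
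\[
\ft_r'\cap M\supseteq w\cdot(\ft_r\cap M)\neq0.
\]
If $r<d$, then the image of $\ft_r'$ contains $\fs_{r+1}$. Applying (vi) to $\ft_r'$ and its ideal $\ft_r'\cap M$ gives $\ft_{r+1}$.

Finally let $\ft_{d+1}$ be generated by one non-zero element of $\ft_d'\cap M$. Lift $\ft_0,\dots,\ft_{d+1}$ to $F_h$. The last term lies in $Z_{i+1}\subseteq F_1$.
\item[(viii)] A non-zero cyclic subring of $F_h/F_{h-1}$ is a ladder of length $0$. By (ii), each $\fg/F_j$ satisfies the same assumptions as $\fg$. So we may apply (vii) successively in $\fg/F_{h-2},\dots,\fg/F_0$.\qedhere
\end{enumerate}
\end{proof}

Claims (iii) and (viii) contradict each other, and Theorem~\ref{t:Lie} follows.
\end{proof}

\subsection{What remains for Lie rings}

Theorem~\ref{t:Lie} is only a partial answer to Invitti's question on Lie rings, in two respects.
\begin{itemize}
\item We do not treat positive characteristic. Claim (iv) divides by an integer, and it fails in characteristic $p$: take multiplication by $t$ and $d/dt$ on $\mathbb{F}_p[t]/(t^p)$.
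\item We do not treat arbitrary hereditarily $\Mc$-Lie rings. Their definition \cite[Definition~1.1]{Inv} involves centralisers modulo every definable additive subgroup, not only centralisers in sections. So a Lie version of Theorem~\ref{t:group} would not by itself be a counterexample.
\end{itemize}

\end{document}
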